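\documentclass[11pt, a4paper]{article}

\title{Weisfeiler-Leman Invariant Promise CSPs\\ of Intermediate Distributed Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bfa}{\mathbf{A}}
\newcommand{\bfb}{\mathbf{B}}
\newcommand{\bfi}{\mathbf{I}}
\newcommand{\bfj}{\mathbf{J}}
\newcommand{\ab}{(\bfa,\bfb)}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SU}{\mathrm{SU}(2)}
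\newcommand{\TT}{\mathbb{T}}
\newcommand{\gx}{\mathsf{x}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Barto and Butti, a fixed-template Promise Constraint Satisfaction Problem can be decided on an anonymous network exactly when it is Weisfeiler-Leman invariant. We study how many communication rounds are needed to find a solution, in the standard model with identifiers. Without a promise, the answer is either polylogarithmic or linear in the size $n$ of the network. We prove that with a promise there is no gap below polynomial complexity, even for Weisfeiler-Leman invariant templates. One finite template has complexity $2^{\Theta(\sqrt{\log n})}$. For every computable function $g$ increasing to infinity, some finite template is solvable in $n^{o(1)}$ rounds but needs $n^{1/g(n)}$ rounds. Solvability in $n^{o(1)}$ rounds is $\Pi^0_2$-complete. Our algorithms are deterministic, and our lower bounds also hold for randomized and quantum algorithms. The lower bounds come from the K-theory of real projective spaces.
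\end{abstract}

\section{Introduction}

An instance of the Constraint Satisfaction Problem (CSP) consists of variables and of constraints, each of which restricts the joint values of a few variables. Fixing a finite domain and finitely many relations on it, that is, a finite structure $\bfa$ called the template, gives problems such as graph coloring, variants of satisfiability, and linear equations over a finite field. Each of them is in P or NP-complete~\cite{Bulatov,Zhuk}. Thus the intermediate problems given by Ladner's theorem~\cite{Ladner} are not fixed-template CSPs.

In a Promise CSP (PCSP), every relation has a strong and a weak form, and the template is a pair $\ab$. The decision version asks to tell instances solvable in $\bfa$ from instances not solvable in $\bfb$. The search version asks for a solution in $\bfb$ of an instance promised to be solvable in $\bfa$. Coloring a $3$-colorable graph with $5$ colors is an example; see~\cite{BBKO} for the general theory. A guiding question of the area is whether the dichotomies known for CSPs survive the addition of a promise.

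This paper treats that question for distributed algorithms. An instance can be regarded as a network, in which each variable and each constraint is an agent, and a constraint communicates with the variables in its scope. Butti and Dalmau~\cite{BD1,BD2} determined which CSPs can be decided by anonymous deterministic agents. Barto and Butti extended their result to promise problems, including valued ones. For PCSPs it reads as follows.

\begin{theorem}[\cite{BB}] \label{thm:BB}
For a PCSP template $\ab$, the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item An anonymous deterministic distributed algorithm solves the decision version.
\item No instance solvable in $\bfa$ is equivalent, under the one-dimensional Weisfeiler-Leman test, to an instance not solvable in $\bfb$.
\item The first level of the Sherali-Adams hierarchy solves the decision version.
\end{enumerate}
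These conditions hold whenever $\ab$ has symmetric polymorphisms of all arities.
\end{theorem}

\noindent
We call such templates \emph{Weisfeiler-Leman invariant}. The theorem says which problems can be solved, but not how fast. In the decision version all agents have to agree, so information has to cross the whole network. In the search version, which is raised at the end of~\cite{BB}, each variable only needs its own value, and far fewer rounds may suffice.

\subsection{Round complexity}

The standard setting for counting rounds is the LOCAL model~\cite{Linial}, where agents have identifiers and messages have unbounded size. An algorithm is considered efficient if it takes $\log^{O(1)} n$ rounds on networks with $n$ agents.

There are several reasons to expect a gap between efficient and inefficient PCSPs. Every CSP is efficiently solvable or needs $\Omega(n)$ rounds (Proposition~\ref{prop:csp}). Coiteux-Roy et al.~\cite{Coiteux} proved that coloring $\chi$-colorable graphs with $c$ colors takes $n^{1/\alpha}$ rounds up to logarithmic factors, where $\alpha=\lfloor (c-1)/(\chi-1)\rfloor$. On bounded-degree trees, every locally checkable problem solvable in $n^{o(1)}$ rounds is solvable in $O(\log n)$ rounds~\cite{ChangPettie}.

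On general graphs, locally checkable problems with many intermediate complexities, including $2^{\Theta(\sqrt{\log n})}$, were constructed by Balliu et al.~\cite{Balliu}. In those problems the agents check that the input has a prescribed shape, and they may report an error if it does not. A PCSP cannot do this, since it can test neither that a constraint is absent nor that two variables are distinct. To our knowledge, no PCSP was known whose complexity is superpolylogarithmic and subpolynomial.

\subsection{Contributions}

Our main result, Theorem~\ref{thm:main}, is an unconditional analogue of Ladner's theorem for distributed PCSPs. It provides a finite template of complexity $2^{\Theta(\sqrt{\log n})}$, and finite templates whose complexity is subpolynomial but closer to polynomial than any prescribed computable bound. It also shows that subpolynomial solvability is $\Pi^0_2$-complete, so neither this property nor its failure has finite, algorithmically checkable certificates. All the templates are Weisfeiler-Leman invariant, and all their relations are unary or binary.

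The proof has three steps. Section~\ref{sec:gluing} relates the round complexity to the width $\Lambda(j)$ of the overlap needed to merge $j$ local solutions. Section~\ref{sec:tasks} builds templates for which merging $j$ solutions amounts to solving a topological extension problem continuously and equivariantly over a sphere of dimension proportional to $j$. The overlap then corresponds to a Lipschitz constant.

The main point is in Section~\ref{sec:div}, where we exhibit an extension problem that is solvable over every sphere, but only at a growing cost. Each solution has a winding number $m\neq 0$. K-theory forces $m$ to be divisible by a power of two that is exponential in the dimension of the sphere. An explicit doubling construction shows that exponential size is enough. A finitely presented group then lets us decide which values of $m$ are admissible and how expensive they are.

Section~\ref{sec:gluing} adapts to arbitrary templates two arguments used for coloring in~\cite{Coiteux}: decompositions with few colors, and lower bounds from locally solvable instances such as those of Bogdanov~\cite{Bogdanov}. Our extension problems resemble the tasks of wait-free computing~\cite{HerlihyShavit}, into which Gafni and Koutsoupias encoded the word problem~\cite{Gafni}. The divisibility argument is in the spirit of the classical work on James numbers~\cite{AtiyahTodd}. Equivariant topology has been used for NP-hardness of PCSPs in~\cite{KOWZ}, and other properties of PCSP templates were shown undecidable by Larrauri~\cite{Larrauri}.

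Our results concern rounds only. The templates below are tractable for centralized algorithms, and we do not settle whether every PCSP is in P or NP-hard.

\section{Preliminaries} \label{sec:prelim}

We write $[j]=\{1,\dots,j\}$. Logarithms are binary, and $\|\cdot\|$ is the maximum norm. The support $\supp(t)$ of a vector $t$ is the set of its nonzero coordinates.

Simplicial complexes are finite and are identified with their geometric realizations. A point is given by its vector of barycentric coordinates, and distances are measured by $\|\cdot\|$. A complex is \emph{flag} if every set of pairwise adjacent vertices is a face. A subcomplex is \emph{full} if it contains every face spanned by its vertices. After a barycentric subdivision, a complex is flag and all its former subcomplexes are full.

\subsection{PCSPs and polymorphisms}

All structures are finite and relational. We write $\bfi\to\bfa$ if there is a homomorphism from $\bfi$ to $\bfa$. A \emph{template} is a pair $\ab$ of structures of the same signature with $\bfa\to\bfb$. The elements of an instance $\bfi$ are its \emph{variables}, and the expressions $R(v_1,\dots,v_r)$ with $(v_1,\dots,v_r)\in R^{\bfi}$ are its \emph{constraints}. The search problem is to find a homomorphism $\bfi\to\bfb$, given that $\bfi\to\bfa$. A CSP is the case $\bfa=\bfb$.

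A \emph{polymorphism} of arity $j$ is a homomorphism $\bfa^j\to\bfb$. It is \emph{symmetric} if its value does not depend on the order of the arguments.

\subsection{The distributed model}

The \emph{network} of $\bfi$ is a bipartite graph with one agent for each variable and one for each constraint. A constraint is labeled by its relation symbol. It is joined to each of its variables by an edge labeled by the positions of that variable. We assume neither connectivity nor a bound on the degrees. The distance $\dist(u,v)$ between two variables is half their distance in the network.

The $n$ agents have distinct identifiers from $[n^2]$. Each knows $n$, its identifier, its label and the labels of its edges. In each round, every agent sends arbitrary messages to its neighbors. At the end, every variable outputs an element of $B$. We let $\Det(n)$ be the least number of rounds in which a deterministic algorithm solves the search problem on all networks with $n$ agents.

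Lower bounds are proved in a more powerful model~\cite{Gavoille,Arfaoui}. A \emph{non-signaling algorithm with $T$ rounds} assigns to every network with $n$ agents, solvable or not, a probability distribution on maps $I\to B$. The only requirement is that the joint distribution of the outputs on a set $U$ of variables depends only on the subnetwork, with labels and identifiers, induced by the agents at network distance at most $T+1$ from $U$. This covers randomized and quantum algorithms, even with shared randomness or entanglement. We let $\NS(n)$ be the least $T$ for which such an algorithm outputs a homomorphism with probability at least $1/2$ whenever $\bfi\to\bfa$. Clearly $\NS(n)\le\Det(n)$.

We use the following theorem of Rozho\v{n} and Ghaffari.

\begin{theorem}[\cite{RG}] \label{thm:RG}
On any graph with at most $n$ vertices and $O(\log n)$-bit identifiers, a deterministic algorithm with $O(\log^7 n)$ rounds partitions the vertices into blocks and colors the blocks with $O(\log n)$ colors, in such a way that distinct blocks of the same color are not adjacent and any two vertices of a block are at distance $O(\log^3 n)$.
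\end{theorem}

\section{Gluings and rounds} \label{sec:gluing}

Suppose that an instance is covered by $j$ overlapping regions, each with its own solution in $\bfa$. A variable records how deep it lies in each region, and it combines the values available to it. This suggests the following definition.

For integers $j,L\ge 1$, let $P_{j,L}=\{t\in\{0,\dots,L\}^j : \|t\|=L\}$. We call its elements \emph{positions}. Positions $t,t'$ are \emph{close} if $\|t-t'\|\le 1$. A \emph{$(j,L)$-gluing} of $\ab$ is a family of maps $f_t:A^j\to B$, for $t\in P_{j,L}$, with two properties.
\begin{enumerate}[label=(G\arabic*)]
\item The map $f_t$ depends only on the coordinates in $\supp(t)$. \label{G1}
\item If $R$ has arity $r$, the positions $t^1,\dots,t^r$ are pairwise close, and $(a^1_i,\dots,a^r_i)\in R^{\bfa}$ for every $i\in[j]$, then $(f_{t^1}(a^1),\dots,f_{t^r}(a^r))\in R^{\bfb}$. \label{G2}
\end{enumerate}
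Let $\Lambda(j)$ be the least $L$ for which a $(j,L)$-gluing exists, or $\infty$ if there is none. Restricting a gluing to the positions with $t_j=0$ shows that $\Lambda$ is nondecreasing. Whether a $(j,L)$-gluing exists can be decided by exhaustive search.

\begin{example}
Let $\bfa$ be the complete graph on $\{0,1\}$, and $\bfb$ the complete graph on $[j]\times\{0,1\}$. Put $f_t(a)=(i,a_i)$, where $i$ is the least element of $\supp(t)$. This is a $(j,1)$-gluing, which gives each region its own two colors.
\end{example}

\begin{proposition} \label{prop:upper}
If $\Lambda(j)<\infty$, then $\Det(n)=O\big(j\,\Lambda(j)\,n^{1/j}\log^8 n\big)$, with an absolute implied constant.
\end{proposition}

\begin{proof}
Fix a $(j,L)$-gluing with $L=\Lambda(j)$, and let $D=2L$ and $s=\lceil n^{1/j}\rceil$. We first partition the variables into clusters with colors in $[j]$, so that distinct clusters of the same color are at distance greater than $D$. This is done by ball carving~\cite{LinialSaks}.

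At the start of phase $i\in[j]$, let $W$ be the set of unclustered variables. Go through the variables in any order. If the current variable $v$ is still in $W$, let $N_\rho$ be the set of elements of $W$ at distance at most $\rho D$ from $v$, and take the least integer $\rho\ge0$ with $|N_{\rho+1}|\le(1+1/s)|N_\rho|$. Make $N_\rho$ a cluster of color $i$, and remove $N_{\rho+1}$ from $W$. The separation of the clusters is immediate. Each phase leaves at most a $1/(s+1)$ fraction of its variables unclustered, so none is left after $j$ phases. Since $(1+1/s)^s\ge2$, we have $\rho\le s\log n$. Hence the step for $v$ involves only variables within distance $d=(s\log n+1)D$ of $v$.

We parallelize the steps as in~\cite{GKM}. Apply Theorem~\ref{thm:RG} to the graph that joins variables at distance at most $2d$; one round in this graph costs $O(d)$ rounds. In each phase, treat the colors of the blocks one after another. Steps in distinct blocks of the same color do not interfere, so every such block can gather its surroundings and perform all its steps. In total this takes $O(jd\log^7 n)$ rounds.

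Next, every cluster $C$ chooses a homomorphism $s_C$ to $\bfa$ from the substructure induced by the variables within distance $L$ of $C$. One exists because $\bfi\to\bfa$. Let $V_i$ be the union of the clusters of color $i$, and put
\[
t(v)_i=\max\{0,\;L-\dist(v,V_i)\}.
\]
Then $t(v)\in P_{j,L}$. If $t(v)_i>0$, let $a(v)_i=s_C(v)$ for the unique cluster $C$ of color $i$ within distance $L$ of $v$. Choose the other coordinates of $a(v)$ arbitrarily. The variable $v$ outputs $f_{t(v)}(a(v))$.

Consider a constraint $R(v_1,\dots,v_r)$. The positions of its variables are pairwise close. If $t(v_k)_i>0$ for some $k$, then all of $v_1,\dots,v_r$ are within distance $L$ of a single cluster $C$ of color $i$. In this case $(s_C(v_1),\dots,s_C(v_r))\in R^{\bfa}$, and this tuple agrees with $(a(v_1)_i,\dots,a(v_r)_i)$ wherever $t(v_k)_i>0$. For the remaining $i$, take any tuple of $R^{\bfa}$, which is nonempty because $\bfi\to\bfa$. By \ref{G1} and \ref{G2}, the constraint is satisfied.
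\end{proof}

\begin{proposition} \label{prop:lower}
There is a constant $c$, depending only on $\bfa$, such that for all $n$ and all $j\ge2$,
\[
\NS(n)+3\ \ge\ \min\big\{\Lambda(j),\ n^{1/(j-1)}/c\big\}.
\]
\end{proposition}

\begin{proof}
Let $T=\NS(n)$ and $L=T+3$. Define an instance $\bfj$ whose variables are the pairs $(t,a)$ with $t\in P_{j,L}$ and $a\in A^{\supp(t)}$, and whose constraints are those listed in \ref{G2}. The homomorphisms $\bfj\to\bfb$ are exactly the $(j,L)$-gluings. There are at most $j(L+1)^{j-1}$ positions, and each is close to at most $3^j$ positions. Hence, for a suitable $c$, the disjoint union of $j$ copies of $\bfj$ has at most $(cL)^{j-1}$ agents.

Suppose that the inequality fails. Then $\bfj\not\to\bfb$, and we can pad the $j$ copies with isolated variables to get a network $\bfj^*$ with $n$ agents. For $i\in[j]$, let $Z_i$ be the set of constraints of $\bfj$ whose first variable $(t,a)$ has $t_i=L$. Every constraint lies in some $Z_i$.

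Run the algorithm on $\bfj^*$. Its output violates a constraint in every copy. Choose $\iota\in[j]^j$ uniformly at random, and consider the event that, for every $k$, the output satisfies $Z_{\iota(k)}$ in the $k$th copy. This event has probability at most $(1-1/j)^j<1/2$. Fix $\iota$ for which its probability is below $1/2$, and let $U$ be the set of variables of the constraints concerned.

In the $k$th copy, replace every constraint having a variable with $t_{\iota(k)}=0$ by an isolated variable with the same identifier. The new instance maps to $\bfa$: send $(t,a)$ to $a_{\iota(k)}$ whenever $t_{\iota(k)}>0$. The variables of $U$ in the $k$th copy have $t_{\iota(k)}\ge L-1$. So all variables of a constraint at network distance at most $T+1$ from them have $t_{\iota(k)}\ge L-2-T/2>0$, and no such constraint was replaced. The outputs on $U$ are therefore distributed as before. Thus the algorithm succeeds on a solvable instance with probability less than $1/2$, a contradiction.
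\end{proof}

\begin{corollary} \label{cor:dictionary}
The following hold for every template.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Det(n)=n^{o(1)}$ if and only if $\NS(n)=n^{o(1)}$, if and only if $\Lambda(j)<\infty$ for all $j$.
\item If $\Lambda(j)=2^{\Theta(j)}$, then $\Det(n)$ and $\NS(n)$ are both $2^{\Theta(\sqrt{\log n})}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply the two propositions to each fixed $j$. For (ii), take $j=\lceil\sqrt{\log n}\,\rceil$.
\end{proof}

The upper bound in (i) is attained by a single algorithm, since the agents can compute $\Lambda$ and choose the best $j\le\log n$.

Without a promise, gluings can be composed, which rules out intermediate behavior. The finiteness of $\Lambda(2)$ is then closely related to the characterization of first-order definable CSPs in~\cite{LLT}.

\begin{proposition} \label{prop:csp}
If $\bfa=\bfb$, then $\Det(n)=\log^{O(1)}n$ or $\NS(n)=\Omega(n)$.
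\end{proposition}

\begin{proof}
If $\Lambda(2)=\infty$, use Proposition~\ref{prop:lower}. Otherwise, take a $(2,L')$-gluing $f'$ and a $(j,L)$-gluing $f$. For $(t,u)\in P_{2j,L+L'}$, let $o=(\max\{0,\|t\|-L\},\max\{0,\|u\|-L\})\in P_{2,L'}$, and consider the map
\[
(a,b)\mapsto f'_{o}\big(f_{\min(t,L)}(a),\,f_{\min(u,L)}(b)\big),
\]
where minima are taken coordinatewise. If $o_1>0$, then $\min(t,L)$ is a position, both for $(t,u)$ and for all positions close to it. If $o_1=0$, the first argument is ignored. The same holds for $o_2$, so these maps form a $(2j,L+L')$-gluing. Hence $\Lambda(j)=O(\log j)$, and Proposition~\ref{prop:upper} with $j=\lceil\log n\rceil$ applies.
\end{proof}

\section{Equivariant tasks} \label{sec:tasks}

A \emph{task} consists of the following data:
\begin{itemize}
\item a complex $X$ with vertex set $V$, where $\nu=|V|\ge2$;
\item a flag complex $Y$ with a simplicial involution $\tau$;
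\item for each nonempty face $F$ of $X$, a full $\tau$-invariant subcomplex $Y_F$ of $Y$, such that $Y_F\subseteq Y_{F'}$ whenever $F\subseteq F'$.
\end{itemize}
Let $\Sigma_j=\{y\in\mathbb{R}^j:\|y\|=1\}$, a sphere of dimension $j-1$. A \emph{$j$-family} for the task is a continuous map $\Phi:\Sigma_j\times X\to Y$ such that
\[
\Phi(-y,x)=\tau\Phi(y,x),\qquad\text{and}\qquad \Phi(y,x)\in Y_F\ \text{ whenever } x\in F.
\]
Products carry the maximum of the two distances. From now on, implied constants may depend on the task.

We associate a template with a task. Let $A=\{1,-1\}\times V$, and write $-(\varepsilon,v)=(-\varepsilon,v)$. Let $B$ be the disjoint union of the vertex set of $Y$, an element $*$, and the set $B_0=\{+,0,-\}$. Extend $\tau$ to $B$ so that it fixes $*$ and $0$ and exchanges $+$ and $-$. Write $u\sim u'$ in each of the following cases: $\{u,u'\}$ is a face of $Y$; one of $u,u'$ is $*$ and neither is in $B_0$; or $u=u'\in B_0$. The signature has binary symbols $E,N$, a unary symbol $O$, and a unary symbol $U_F$ for every nonempty face $F$ of $X$. They are interpreted as follows.
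\begin{align*}
E^{\bfa}&=\{(a,a):a\in A\}, & E^{\bfb}&=\{(u,u'):u\sim u'\},\\
N^{\bfa}&=\{(a,-a):a\in A\}, & N^{\bfb}&=\{(u,u'):\tau u\sim u'\},\\
U_F^{\bfa}&=\{1,-1\}\times F, & U_F^{\bfb}&=\{\text{vertices of }Y_F\}\cup B_0,\\
O^{\bfa}&=\{1\}\times V, & O^{\bfb}&=B\setminus\{0,-\}.
\end{align*}
The only purpose of $B_0$ and $O$ is to make the template Weisfeiler-Leman invariant without changing its gluings.

\begin{lemma} \label{lem:sym}
The pair $\ab$ is a template with symmetric polymorphisms of all arities. No $(j,L)$-gluing with $j\ge2$ takes a value in $B_0$.
\end{lemma}

\begin{proof}
The map sending $((\varepsilon_1,v_1),\dots,(\varepsilon_j,v_j))$ to the sign of $\sum_i\varepsilon_i$, as an element of $B_0$, is a symmetric polymorphism. For $j=1$ it gives $\bfa\to\bfb$.

Suppose that $f_t(a)=u\in B_0$. Every position is joined to $(L,\dots,L)$ by a sequence of close positions, so $E$ forces $f_{t'}(a)=u$ for all $t'$. The map at $(L,0,0,\dots)$ depends only on $a_1$, and the map at $(0,L,0,\dots)$ only on $a_2$. Given any $a'$, we apply this observation to $a$, to $(a_1,a_2',\dots,a_j')$ and to $a'$ in turn, and conclude that all values of the gluing equal $u$. Now $O$ forces $u=+$, whereas $N$ forces $u=0$.
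\end{proof}

The next two lemmas translate between families and gluings.

\begin{lemma} \label{lem:toGluing}
If there is a $j$-family, then $\Lambda(j)<\infty$. If there is a $\lambda$-Lipschitz one, with $\lambda\ge1$, then $\Lambda(j)=O(j\lambda)$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the family, and let $\mu$ be the number of vertices of $Y$. Choose $L$ such that $\Phi$ maps points at distance at most $2j/L$ to points at distance less than $1/\mu$. This is possible by uniform continuity, and with $L=O(j\lambda)$ in the Lipschitz case.

Let $t\in P_{j,L}$ and $a=((\varepsilon_i,v_i))_{i\in[j]}$. If $\{v_i:t_i>0\}$ is not a face of $X$, put $f_t(a)=*$. Otherwise let
\[
y=(\varepsilon_it_i/L)_{i\in[j]}\in\Sigma_j,\qquad x=\frac{\sum_i t_iv_i}{\sum_i t_i}\in X,
\]
and let $f_t(a)$ be a vertex with the largest barycentric coordinate in $\Phi(y,x)$. Replacing $a$ by $-a$ replaces $y$ by $-y$. We may therefore break ties so that \ref{G1} holds and $f_t(-a)=\tau f_t(a)$.

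The relation $O$ is preserved trivially, and $U_F$ is preserved because $\Phi(y,x)\in Y_F$ for $x\in F$. For $E$, let $t,t'$ be close, and assume that neither $f_t(a)$ nor $f_{t'}(a)$ is $*$. The corresponding points satisfy $\|y-y'\|\le1/L$ and $\|x-x'\|\le2j/L$. The vertex $f_t(a)$ has coordinate at least $1/\mu$ in $\Phi(y,x)$, so its coordinate in $\Phi(y',x')$ is positive. Hence $f_t(a)\sim f_{t'}(a)$. The condition for $N$ follows from $f_{t'}(-a)=\tau f_{t'}(a)$.
\end{proof}

\begin{lemma} \label{lem:toFamily}
Every $(j\nu,L)$-gluing yields a $j$-family $\Phi$ with the following property. For $y_0=(1,0,\dots,0)$, the map $\Phi(y_0,\cdot)$ is $O(L)$-Lipschitz, and it is given by a fixed formula in the $(\nu,L)$-gluing obtained by restricting to the first $\nu$ coordinates.
\end{lemma}

\begin{proof}
Index the coordinates by $[j]\times V$. For $(y,x)\in\Sigma_j\times X$, put
\[
p_{(i,v)}=L\,|y_i|\,x_v/\|x\|,\qquad a_{(i,v)}=(\operatorname{sgn}y_i,\,v),
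\]
choosing the sign arbitrarily if $y_i=0$. Round the coordinates of $p$ independently, up or down, so that their expectations are preserved. Since $\|p\|=L$, the result is a random position $t$, and $\supp(t)\subseteq\supp(p)$. Define
\begin{equation} \label{eq:Phi}
\Phi(y,x)=\tfrac12\,\mathbb{E}_t\big[f_t(a)+\tau f_t(-a)\big].
\end{equation}
Let $F$ be the support of $x$. By \ref{G1}, the relation $U_F$ and Lemma~\ref{lem:sym}, all values occurring in~\eqref{eq:Phi} are vertices of $Y_F$. The possible positions $t$ are pairwise close, so by $E$ and $N$ any two of these vertices are equal or adjacent. They span a face of $Y_F$, because $Y$ is flag and $Y_F$ is full. Thus $\Phi(y,x)$ is a point of $Y_F$.

The sign of $y_i$ is irrelevant when $y_i=0$, so $\Phi$ is continuous. The identity $\Phi(-y,x)=\tau\Phi(y,x)$ is clear from~\eqref{eq:Phi}. For $y=y_0$, only the $\nu$ coordinates $(1,v)$ of $p$ can be nonzero. The expectation is a multilinear interpolation, which is $1$-Lipschitz in each of them, and $x\mapsto p$ is $O(L)$-Lipschitz since $\|x\|\ge1/\nu$.
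\end{proof}

\section{The divisibility theorem} \label{sec:div}

Let $\Gamma$ be a group given by a finite presentation with three distinguished generators $\gx,\ga,\gb$. Put
\[
M(\Gamma)=\{m\in\mathbb{Z}:\ \gx^m\ga\gx^{-m}\text{ commutes with }\gb\text{ in }\Gamma\}.
\]
We define a task $\mathcal{T}_\Gamma$.

\paragraph{The target.} On the $3$-sphere $\SU$, let $\tau$ be conjugation by $\diag(1,-1)$. Its fixed set is the circle $\TT$ of diagonal matrices, which we parametrize by $\gamma(s)=\diag(e^{2\pi is},e^{-2\pi is})$. Let $Z$ be the presentation complex of $\Gamma$, with $\tau$ acting trivially. The space $Y$ is obtained by identifying the loop $\gx$ of $Z$ with $\gamma$. The base point of $Z$ becomes the identity matrix $1$.

\paragraph{The source.} Take the square $Q=[0,1]^2$, with bottom side $\xi$ running from $(0,0)$ to $(1,0)$. Attach a loop $\alpha$ at $(1,0)$ and a loop $\beta$ at $(0,0)$. Then attach a disc $\Delta$ along the closed path
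\[
\xi\,\alpha\,\xi^{-1}\,\beta\,\xi\,\alpha^{-1}\,\xi^{-1}\,\beta^{-1}.
\]
This is $X$. It does not depend on $\Gamma$.

\paragraph{The conditions.} We require that
\begin{itemize}
\item $Q$ is mapped into $\SU$, its side $\xi$ into $\TT$, and its other three sides to $1$;
\item $\Delta$ is mapped into $Z$;
\item after cutting each of $\alpha,\beta,\ga,\gb$ into three arcs starting at its base point, the arcs and cut points of $\alpha$ are mapped into the corresponding ones of $\ga$, and those of $\beta$ into those of $\gb$.
\end{itemize}

Triangulate $X$ and $Y$ so that all these pieces are subcomplexes, $\tau$ is simplicial, $Y$ is flag, and the pieces of $Y$ are full. For $\SU$ one can start from the radial projection of the boundary of the cross-polytope in $\mathbb{C}^2=\mathbb{R}^4$. For a face $F$ of $X$, let $Y_F$ be the intersection of the targets of all pieces containing $F$. The triangulations can be chosen bi-Lipschitz, so we may compute Lipschitz constants in the natural metrics at the cost of a constant factor.

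If $\Phi$ is a $j$-family, then $\Phi(y,\cdot)$ restricted to $\xi$ is a loop in $\TT$ based at $1$. Its degree is locally constant in $y$, and it is the same for $y$ and $-y$. So it does not depend on $y$, and we call it the \emph{winding number} of $\Phi$.

\begin{theorem} \label{thm:div}
The following hold for the task $\mathcal{T}_\Gamma$ and all $j\ge1$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The winding number of every $j$-family lies in $M(\Gamma)$ and is divisible by $2^{\lfloor (j-1)/2\rfloor}$. \label{div1}
\item If $2^k\in M(\Gamma)$ for some $k\ge j-1$, then there is a $j$-family. \label{div2}
\item If $\Gamma$ is finite and $2^{j-1}\in M(\Gamma)$, then there is a $2^{O(j)}$-Lipschitz $j$-family. \label{div3}
\end{enumerate}
\end{theorem}

We use two classical facts about complex K-theory. First, let $H$ be the Hopf line bundle on $S^2$ and $\eta=H-1$. For a compact Hausdorff space $W$, Bott periodicity says that $K(W\times S^2)$ is a free $K(W)$-module with basis $1,\eta$, and that $\eta^2=0$~\cite{Atiyah}. Second, let $\mathcal{L}$ be the complexified tautological line bundle on $\mathbb{RP}^{d}$. Then $\mathcal{L}-1$ has additive order $2^{\lfloor d/2\rfloor}$ in $K(\mathbb{RP}^d)$~\cite[Theorem 7.3]{Adams}.

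\begin{proof}[Proof of Theorem~\ref{thm:div}\ref{div1}]
Let $m$ be the winding number of $\Phi$. For any $y$, the restriction of $\Phi(y,\cdot)$ to $\Delta$ contracts in $Z$ a loop representing $\gx^m\ga\gx^{-m}\gb\gx^m\ga^{-1}\gx^{-m}\gb^{-1}$. Hence $m\in M(\Gamma)$.

Let $W=\Sigma_j/\{\pm1\}\cong\mathbb{RP}^{j-1}$. The bundle $\mathcal{E}=1\oplus\mathcal{L}$ over $W$ is the quotient of $\Sigma_j\times\mathbb{C}^2$ by the involution $(y,\zeta)\mapsto(-y,\diag(1,-1)\zeta)$. For $q\in Q$, the matrix $\Phi(-y,q)$ is the conjugate of $\Phi(y,q)$ by $\diag(1,-1)$. Therefore multiplication by $\Phi$ defines an automorphism of the pullback of $\mathcal{E}$ to $W\times Q$.

Regard $S^2$ as two copies of $Q$ glued along $\partial Q$. Use the restriction of this automorphism to $W\times\partial Q$ as a clutching function, and let $\mathcal{E}'$ be the resulting bundle over $W\times S^2$. The clutching function extends over $W\times Q$, so $\mathcal{E}'$ is isomorphic to the pullback of $\mathcal{E}$.

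On the other hand, the clutching function is the identity on three sides of $Q$. On $\xi$ it has the form $\gamma(h(w,s))$, where $h:W\times[0,1]\to\mathbb{R}$ is continuous, $h(w,0)=0$ and $h(w,1)=m$. Interpolating linearly between $h(w,s)$ and $ms$, we see that, for a suitable orientation of $S^2$,
\[
\mathcal{E}'\cong H^m\oplus(\mathcal{L}\otimes H^{-m}).
\]
Since $H^{\pm m}=1\pm m\eta$, comparing the two descriptions gives
\[
1+\mathcal{L}=(1+m\eta)+\mathcal{L}(1-m\eta)\qquad\text{in }K(W\times S^2).
\]
The coefficient of $\eta$ yields $m(\mathcal{L}-1)=0$ in $K(W)$. So $2^{\lfloor(j-1)/2\rfloor}$ divides $m$.
\end{proof}

The other two parts rest on a doubling construction. Let $\mathcal{D}_m$ be the set of continuous maps $u:Q\to\SU$ with $u(s,0)=\gamma(ms)$ that equal $1$ on the other three sides. The involution $\tau$ acts on $\mathcal{D}_m$. For $u,u'\in\mathcal{D}_m$, define $u\star u'\in\mathcal{D}_{2m}$ by placing the two maps side by side:
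\[
(u\star u')(s,r)=\begin{cases}u(2s,r)&\text{if }s\le1/2,\\ u'(2s-1,r)&\text{if }s\ge1/2.\end{cases}
\]

\begin{lemma} \label{lem:doubling}
For every $j\ge1$ there is a map $u:\Sigma_j\to\mathcal{D}_{2^{j-1}}$ such that $u(-y)=\tau u(y)$, and which is $2^{O(j)}$-Lipschitz as a map $\Sigma_j\times Q\to\SU$.
\end{lemma}

\begin{proof}
For $j=1$, let $u(1)$ be a Lipschitz element of $\mathcal{D}_1$, which exists as $\SU$ is simply connected. Let $u(-1)=\tau u(1)$.

Given a suitable $u:\Sigma_j\to\mathcal{D}_m$, we construct $\hat u:\Sigma_{j+1}\to\mathcal{D}_{2m}$. Write a point of $\Sigma_{j+1}$ as $(y,p,q)$, with $y\in\mathbb{R}^{j-1}$ and $p,q\in\mathbb{R}$. Put
\[
\rho=\max\{0,\;2\max(|p|,|q|)-1\},\qquad \theta=\min\{1,\max\{0,\tfrac12-p\}\}.
\]
Either $\|y\|=1$ or $\rho=1$, so both points $(y,\pm\rho)$ lie in $\Sigma_j$. Let $u^{\pm}=u(y,\pm\rho)$, and let $\delta=u^+(u^-)^{-1}$, with products and inverses taken pointwise in $\SU$. Then $\delta=1$ on $\partial Q$, and we extend it by $1$ to the whole plane. For $q\ge0$, define
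\begin{equation} \label{eq:slide}
\hat u(y,p,q)(s,r)=\delta(2s-\theta,r)\cdot(u^-\star u^-)(s,r).
\end{equation}
As $\theta$ goes from $0$ to $1$, the difference $\delta$ slides from the left half of the square to the right half. The first factor is $1$ on $\partial Q$, so $\hat u(y,p,q)\in\mathcal{D}_{2m}$.

Consider the case $q=0$. If $p\ge1/2$, then $\theta=0$ and \eqref{eq:slide} equals $u^+\star u^-$. If $p\le-1/2$, then $\theta=1$ and it equals $u^-\star u^+$. If $|p|\le1/2$, then $\rho=0$ and $u^+=u^-$, so both descriptions apply. Hence, for $p\ge0$,
\[
\hat u(-y,-p,0)=u(-y,-\rho)\star u(-y,\rho)=\tau\big(u(y,\rho)\star u(y,-\rho)\big)=\tau\hat u(y,p,0).
\]
We can therefore extend $\hat u$ continuously to $q\le0$ by the rule $\hat u(-z)=\tau\hat u(z)$.

It remains to bound the Lipschitz constant. Suppose that $u$ is $\lambda$-Lipschitz, with $\lambda\ge1$. The functions $\rho$ and $\theta$ are $2$-Lipschitz. Multiplication, inversion and $\tau$ are $1$-Lipschitz in each argument for the operator norm on $\SU$. Extension by $1$ and the operation $\star$ cost a constant factor. So $\hat u$ is $O(\lambda)$-Lipschitz on each of the halves $q\ge0$ and $q\le0$, with an absolute constant. Two points in opposite halves at distance $d<1$ both have $|q|<1$. Setting $q=0$ in one of them gives a point of $\Sigma_{j+1}$ that lies in both halves and is within distance $d$ of each. For $d\ge1$ we use that $\SU$ is bounded. Thus each step multiplies the Lipschitz constant by at most an absolute constant.
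\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}\ref{div2} and \ref{div3}]
Let $m=2^k\in M(\Gamma)$, where $k\ge j-1$. Take the map $u$ of Lemma~\ref{lem:doubling} on $\Sigma_{k+1}$, and restrict it to $\Sigma_j$ by padding with zeros. Put $\Phi(y,\cdot)=u(y)$ on $Q$. On $\xi$ this is $\gamma(ms)$, regardless of $y$. Map $\alpha$ and $\beta$ onto $\ga$ and $\gb$ in the prescribed way. The image of $\partial\Delta$ is contractible in $Z$, because $m\in M(\Gamma)$, so we can extend the map over $\Delta$ independently of $y$. As $\tau$ fixes $Z$ pointwise, $\Phi$ is a $j$-family. This proves~\ref{div2}.

For~\ref{div3}, take $k=j-1$. It suffices to make the extension over $\Delta$ $O(m)$-Lipschitz. Let $\omega$ be the order of $\gx$, and let $m'\in\{0,\dots,\omega-1\}$ be congruent to $m$ modulo $\omega$. Then $m'\in M(\Gamma)$. Placing $(m-m')/\omega$ copies of one fixed Lipschitz contraction of $\gx^\omega$ side by side, and reparametrizing linearly, gives an $O(m)$-Lipschitz homotopy in $Z$, with fixed endpoints, from $\gamma(ms)$ to $\gamma(m's)$. Use it in a collar of $\partial\Delta$ along each of the four copies of $\xi$. The rest of $\Delta$ is filled by one of finitely many fixed Lipschitz discs, chosen according to $m'$.
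\end{proof}

\section{Main result}

We need to control the set $M(\Gamma)$.

\begin{lemma} \label{lem:groups}
For every computably enumerable set $M\subseteq\mathbb{Z}$ there is a finitely presented group $\Gamma$ with $M(\Gamma)=M$. A presentation can be computed from a machine enumerating $M$.
\end{lemma}

\begin{proof}
In the free group on $\gx,\ga$, the elements $\ga_m=\gx^m\ga\gx^{-m}$, for $m\in\mathbb{Z}$, freely generate a subgroup. Form the HNN extension in which the stable letter $\gb$ centralizes $\langle\ga_m:m\in M\rangle$. By Britton's lemma~\cite[Chapter IV]{LS}, $\gb$ commutes with $\ga_m$ exactly when $\ga_m$ lies in this subgroup, that is, when $m\in M$. The extension is finitely generated and recursively presented. By Higman's theorem~\cite{Higman}, whose proof is effective, it embeds in a finitely presented group $\Gamma$. Add the images of $\gx,\ga,\gb$ as generators.
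\end{proof}

We also use a theorem of Rabin~\cite{Rabin} (see also~\cite{Blum}). For every total computable function $t$, there is a decidable set $W\subseteq\mathbb{N}$ such that every Turing machine deciding $W$ takes more than $t(k)$ steps on all but finitely many inputs $k$.

\begin{theorem} \label{thm:main}
The following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There is a Weisfeiler-Leman invariant template for which $\Det(n)$ and $\NS(n)$ are both $2^{\Theta(\sqrt{\log n})}$. \label{main1}
\item Let $g:\mathbb{N}\to\mathbb{N}$ be computable, nondecreasing and unbounded. There is a Weisfeiler-Leman invariant template with $\Det(n)=n^{o(1)}$ and $\NS(n)\ge n^{1/g(n)}$ for all sufficiently large $n$. \label{main2}
\item The problem of deciding whether a given template satisfies $\Det(n)=n^{o(1)}$ is $\Pi^0_2$-complete. It remains $\Pi^0_2$-hard for Weisfeiler-Leman invariant templates. \label{main3}
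\end{enumerate}
\end{theorem}

\begin{proof}
Each template will be the one associated with a task $\mathcal{T}_\Gamma$. It is Weisfeiler-Leman invariant by Lemma~\ref{lem:sym} and Theorem~\ref{thm:BB}. The number $\nu$ of vertices of $X$ is the same for all $\Gamma$.

The \emph{winding number} of a $(j\nu,L)$-gluing is that of the $j$-family given by Lemma~\ref{lem:toFamily}. It is the degree of an $O(L)$-Lipschitz loop. By that lemma and Theorem~\ref{thm:div}\ref{div1}, the winding number $m$ satisfies
\begin{equation} \label{eq:winding}
m\in M(\Gamma),\qquad 2^{\lfloor(j-1)/2\rfloor}\mid m,\qquad |m|=O(L).
\end{equation}
Moreover, $m$ is also the winding number of the restriction to the first $\nu$ coordinates. It can be computed from this $(\nu,L)$-gluing in time polynomial in $L$, by evaluating~\eqref{eq:Phi} at $O(L)$ equally spaced points of $\xi$.

\smallskip
\ref{main1}. Let $\Gamma$ be the wreath product $\mathrm{Sym}(3)\wr\mathbb{Z}_3$. Let $\gx$ be the cyclic shift of the three copies of $\mathrm{Sym}(3)$, and let $\ga,\gb$ be noncommuting elements of the first copy. Then $M(\Gamma)$ is the set of integers not divisible by $3$. It contains every power of two, so Theorem~\ref{thm:div}\ref{div3} and Lemma~\ref{lem:toGluing} give $\Lambda(j)\le2^{O(j)}$. It does not contain $0$, so \eqref{eq:winding} gives $\Lambda(j\nu)=\Omega(2^{j/2})$. As $\Lambda$ is nondecreasing, $\Lambda(j)=2^{\Theta(j)}$. Now apply Corollary~\ref{cor:dictionary}.

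\smallskip
For the other two parts, given a computably enumerable set $W\subseteq\mathbb{N}$, use Lemma~\ref{lem:groups} to choose $\Gamma$ with $M(\Gamma)=\{2^k:k\in W\}$. If $W$ is infinite, then every $\Lambda(j)$ is finite, by Theorem~\ref{thm:div}\ref{div2} and Lemma~\ref{lem:toGluing}. If $W$ is finite, then \eqref{eq:winding} shows that $\Lambda(j\nu)=\infty$ for large $j$. By Corollary~\ref{cor:dictionary},
\begin{equation} \label{eq:inf}
\Det(n)=n^{o(1)}\quad\Longleftrightarrow\quad W\text{ is infinite.}
\end{equation}

\smallskip
\ref{main3}. Deciding whether a computably enumerable set is infinite is $\Pi^0_2$-complete, and the template can be computed from a machine enumerating $W$. So \eqref{eq:inf} proves hardness. The problem is in $\Pi^0_2$ since, by Corollary~\ref{cor:dictionary}, it asks whether for every $j$ there is an $L$ admitting a $(j,L)$-gluing.

\smallskip
\ref{main2}. Decreasing $g$ strengthens the statement, so we may assume that $g(n)\le\log\log n$ for large $n$. Define the computable nondecreasing functions
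\[
h(j)=3+\max\big(\{0\}\cup\{n:g(n)\le2j+1\}\big),\qquad h'(k)=h\big((2k+3)\nu\big).
\]
Let $t'(k)$ be the running time on input $k$ of a fixed machine computing $h'$. Apply Rabin's theorem to
\[
t(k)=2^{2^{k+h'(k)+t'(k)}}.
\]
The resulting set $W$ is infinite, because finite sets can be decided quickly. By~\eqref{eq:inf}, the template built from $W$ has $\Det(n)=n^{o(1)}$.

We claim that $\Lambda(j)>h(j)$ for all large $j$. Consider the following machine. On input $k$, it lists all $(\nu,L)$-gluings with $L\le h'(k)$, and it accepts if one of them has winding number $2^k$. Otherwise it runs a decision procedure for $W$. By~\eqref{eq:winding}, this machine decides $W$. After $h'(k)$ has been computed, the first stage takes $2^{O(h'(k)^\nu)}$ steps, so for large $k$ it ends within $t(k)$ steps. By the choice of $W$, the first stage accepts only finitely many inputs.

Now suppose that $\Lambda(j)\le h(j)$ for some $j\ge\nu$, and let $i=\lfloor j/\nu\rfloor$. Then there is an $(i\nu,L)$-gluing with $L\le h(j)$. By~\eqref{eq:winding}, its winding number is $2^k$ for some $k\ge\lfloor(i-1)/2\rfloor$. Hence $j<(2k+3)\nu$, and so $L\le h'(k)$. Restricting the gluing to $\nu$ coordinates shows that the first stage accepts $k$. Since $j<(2k+3)\nu$, this can happen for only finitely many $j$, which proves the claim.

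Finally, for large $n$ let $j=\lfloor g(n)/2\rfloor$. Then $g(n)\le2j+1$, so $\Lambda(j)>h(j)\ge n+3$. Also $n^{1/(j-1)}/c\ge n^{2/g(n)}/c\ge n^{1/g(n)}+3$, because $g(n)\le\log\log n$. Proposition~\ref{prop:lower} now gives $\NS(n)\ge n^{1/g(n)}$.
\end{proof}

\section{Conclusion}

Weisfeiler-Leman invariance characterizes the PCSPs that anonymous agents can decide, but it imposes no gap on the number of rounds needed to solve them. A finite template can require $2^{\Theta(\sqrt{\log n})}$ rounds, or almost polynomially many, and randomness and quantum communication do not avoid this. The reason is that any fixed number of local solutions can be merged, while the overlap needed to do so grows quickly with that number.

We do not know what happens lower down. Is there a template whose complexity is superpolylogarithmic but $2^{o(\sqrt{\log n})}$? The degrees of our hard instances grow with $j$, so it is also natural to ask whether a gap exists for instances of bounded degree.

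Two further questions concern the setting of~\cite{BB}. The first is whether the round complexity of Promise Valued CSPs has a description like the one in Section~\ref{sec:gluing}. Our lower bound does not transfer directly, because an algorithm may offset a loss in one part of an instance by a gain in another. The second is whether extension problems that are solvable in every dimension, but only at a growing cost, can also produce PCSPs of intermediate centralized complexity.

\end{document}
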